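\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{2-Spherical Coxeter Subgroups of the\\
Weyl Groups of $E_{10}$ and $E_{11}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henneaux, Leston, Persson and Spindel listed the 21 rank 10 Coxeter groups with
incidence index 3 and the 266 rank 11 Coxeter groups with incidence index 4, the
Coxeter exponents being 2 or 3. Those that come from geometric configurations lie
in the Weyl groups of $E_{10}$ and $E_{11}$. We settle the remaining cases. None
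of the 14 other rank 10 groups is isomorphic to any subgroup of $W(E_{10})$,
whereas exactly three of the other rank 11 groups embed regularly in $E_{11}$. We
then drop all restrictions on rank and incidence index. We give a necessary and
sufficient condition for a connected indefinite simply laced graph to embed in
$E_{10}$ or $E_{11}$, and we show that the largest 2-spherical reflection
subgroups have rank 16 and 18, respectively.
\end{abstract}

\section{Introduction}

The Kac-Moody algebras $E_{10}$ and $E_{11}$ have been proposed as hidden
symmetries of eleven dimensional supergravity \cite{West,DHN}. In particular, the
Weyl group of $E_{10}$ governs the billiard motion near a spacelike singularity
\cite{DH}. Regular subalgebras \cite{FN} give consistent truncations of the
associated sigma model, and their Weyl groups are reflection subgroups of
$W(E_{10})$. One would therefore like to know which Coxeter groups arise in this
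way.

A family of examples was found in \cite{HLPS1}. A \emph{geometric configuration}
$(N_3,N_3)$ has $N$ points and $N$ lines, with three points on each line, three
lines through each point, and at most one line through two points. Its
\emph{line-incidence graph} has a node for each line and an edge for each pair of
disjoint lines. This graph is the Coxeter graph of a subgroup of $W(E_N)$, and all
its nodes have the same valency, the \emph{incidence index} $\I$. One has $\I=3$
for $N=10$ and $\I=4$ for $N=11$.

Henneaux, Leston, Persson and Spindel \cite{HLPS2} went on to list all graphs with
these parameters. There are 21 in rank 10, of which 7 come from configurations,
and 266 in rank 11, of which they report 28 to come from configurations. They left
open whether any of the others gives a subgroup of the Weyl group. They also asked
for all \emph{2-spherical} Coxeter subgroups, those with no exponent $\infty$. By
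a theorem of Caprace \cite{Caprace}, the 2-spherical reflection subgroups without
affine components form finitely many conjugacy classes.

Later work has dealt with hyperbolic subalgebras \cite{Vis,FT}, with Weyl group
orbits of simple systems \cite{CRRRV}, and with obstructions to embedding, such as
the determinant test of \cite{RRV}. To our knowledge it does not decide these
lists, nor the largest possible rank. The rank can exceed $N$, because the simple
roots of a subgroup need not be linearly independent.

In this note we decide both lists and then treat arbitrary rank. We say that a
graph $G$ \emph{embeds} in $E_N$ if its Cartan matrix is the Gram matrix of a set
of real roots. Our results are the following.
\begin{itemize}
\item A connected graph of indefinite type embeds in $E_{10}$ or $E_{11}$ if and
only if it passes an explicit test on the signature, determinant and Hasse
invariants of its Cartan matrix (Theorem~\ref{A}).
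\item The maximal rank of a 2-spherical reflection subgroup is 16 for $E_{10}$,
where exactly two graphs attain it, and 18 for $E_{11}$ (Theorem~\ref{B}).
\item The Coxeter groups with $\I=3$ and rank at least 10 that are isomorphic to
subgroups of $W(E_{10})$, generated by reflections or not, are the 7 groups of
\cite{HLPS1} and a family of rank 12 described by the 27 lines on a cubic surface
(Theorem~\ref{C}).
\item The rank 11 graphs with $\I=4$ that embed in $E_{11}$ are those given by
configurations and exactly three others (Theorem~\ref{D}).
\end{itemize}

Several of the tools are borrowed. The representation of graphs by roots in
Lorentzian space, and its link with equiangular lines, are due to Neumaier and
Seidel \cite{NS}; see \cite{BM} for a recent extension. The inequality behind
Theorem~\ref{B} is the relative bound for equiangular lines \cite{LS}, and what we
add is that it is attained inside these two Weyl groups. The invariant $\phi$ of
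Section~4 comes from the theory of Enriques surfaces \cite{CD}.

Section 2 collects the known facts that we use. Section 3 treats arbitrary graphs.
In Section 4 we attach a timelike vector to a graph with constant incidence index,
and Sections 5 and 6 use it to classify the cases $\I=3$ and $\I=4$. Section 7
lists some remaining questions.

\section{Coxeter Groups and Root Lattices - A Reminder}

A simple graph $G$ with $n$ nodes and adjacency matrix $A$ has Cartan matrix
$C=2I-A$. Its Coxeter group $W(G)$ has exponent 3 for adjacent nodes and 2
otherwise. We call $G$ \emph{indefinite} if $C$ has a negative eigenvalue.
Subgraphs are always induced, and $J$ is the all-ones matrix.

For $N=10,11$ the root lattice of $E_N$ is
\begin{equation}
L_N=\Big\{\alpha\in\Z^N:\ \ell(\alpha)=\tfrac13\sum_i\alpha_i\in\Z\Big\},
\qquad
(\alpha|\alpha')=\sum_i\alpha_i\alpha'_i-\ell(\alpha)\ell(\alpha').
\end{equation}
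Here $\ell$ is the level, and the simple roots are $e_{i+1}-e_i$ and
$e_1+e_2+e_3$. We call $\alpha^2=(\alpha|\alpha)$ the norm. With $U$ the
hyperbolic plane,
\[
L_{10}\cong U\oplus E_8,\qquad L_{11}\cong U\oplus E_8\oplus\Z\ep,\qquad \ep^2=2 .
\]
The rational spaces $V_N=L_N\otimes\Q$ thus have the diagonal forms
$V_{10}\cong\la1^9,-1\ra$ and $V_{11}\cong\la1^9,-1,2\ra$. The Weyl group acts
discretely on hyperbolic space $\mathbb H^{N-1}$.

Suppose that $G$ is connected and indefinite, and that real roots $\be_i$ have Gram
matrix $C$. The Perron eigenvector of $A$ gives a timelike combination $u$ of the
$\be_i$ with $(u|\be_i)<0$ for all $i$. The mirrors therefore bound a Coxeter
polyhedron, and the reflections generate a copy of $W(G)$ \cite{Vinberg}. Since the
span of the $\be_i$ contains $u$, it is nondegenerate, and so it is isometric to
$\Q^n/\ker C$. Conversely, every reflection subgroup has a canonical set of simple
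roots with non-positive scalar products \cite{Dyer}. It is 2-spherical exactly when
these products are $0$ or $-1$.

We shall use four standard facts.
\begin{enumerate}
\item[(F1)] Every norm 2 vector of $L_{10}$ is a real root
\cite[Prop.~5.10]{Kac}.
\item[(F2)] The group $R$ generated by the reflections in all norm 2 vectors of
$L_{11}$ has twelve simple roots \cite{Nikulin}. They are the simple roots of
$E_{11}$ and $\theta=(1,\dots,1,-1)$, which satisfies
$(\theta|\alpha)=-2\alpha_{11}$.
\item[(F3)] Over $\Z$ or $\Z_p$, every even lattice lies in a maximal even lattice
of the ambient space. Over $\Z_p$ all maximal even lattices of a given space are
isometric \cite[82:18, 91:2]{OM}. The lattice $L_N$ is maximal and is alone in its
genus \cite[Ch.~15]{CS}. Hence every maximal even lattice in $V_N$ is isometric to
$L_N$.
\item[(F4)] The even positive definite lattices with (rank, determinant) equal to
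$(6,3)$, $(8,1)$, $(9,2)$ are $E_6$, $E_8$, $E_8\oplus A_1$. The lattice $E_8$ has
covering radius 1. Its Weyl group is transitive on the primitive vectors of each of
the norms $2,4,6,8$ \cite{CS}.
\end{enumerate}

\section{2-Spherical Reflection Subgroups of Arbitrary Rank}

The analogue of (F1) fails for $E_{11}$. The next lemma shows that this does no
harm in the 2-spherical case. Call a norm 2 vector of $L_{11}$ \emph{special} if
all its scalar products with $L_{11}$ are even.

\begin{lem}\label{real}
Let $\be_1,\dots,\be_n\in L_{11}$ be non-special vectors of norm 2 whose mutual
scalar products are $0$ or $-1$. Then some element of $R$ maps all of them to real
roots of $E_{11}$.
\end{lem}

\begin{proof}
Since $L_{11}^*/L_{11}$ has order 2, any two special vectors are congruent modulo
$2L_{11}$. Their scalar product is then $2$ modulo $4$, so distinct special mirrors
are disjoint. These mirrors cut $\mathbb H^{10}$ into open regions, whose adjacency
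graph is a tree, and $R$ permutes the regions transitively.

Let $\Omega$ be the region containing the chamber of (F2). The only special wall of
this chamber is that of $\theta$, so $\Omega$ is tiled by the images of the chamber
under $W(E_{11})$. A non-special mirror meeting $\Omega$ is a wall of one of these
tiles. It therefore belongs to a real root.

The regions met by the mirror of $\be_i$ form a subtree $T_i$. The mirrors of
$\be_i$ and $\be_j$ have a common point. If that point lies on a special mirror,
then the scalar products of $\be_i$ and $\be_j$ with the special vector are even
and smaller than 2 in absolute value, hence zero. We can then move the point
perpendicularly off the special mirror while staying on the other two. Thus
$T_i\cap T_j\neq\emptyset$. Finitely many pairwise intersecting subtrees of a tree
have a common vertex, and it remains to move this region to $\Omega$.
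\end{proof}

Let $q$ be the form defined by $C$ on $\Q^n/\ker C$, and let $r$ be its dimension.
Put $d=-(N-9)\det q$, taken modulo squares. Diagonalize
$q\oplus\la d\ra\cong\la a_0,\dots,a_r\ra$, and let $c_p=\prod_{i<j}(a_i,a_j)_p$ be
its Hasse invariant at the prime $p$.

\begin{thm}\label{A}
Let $G$ be connected and indefinite, and let $N=10$ or $11$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $G$ embeds in $E_N$.
\item[(ii)] $C$ is the Gram matrix of a family of vectors in $V_N$.
\item[(iii)] $C$ has exactly one negative eigenvalue, and one of the following
holds:
\begin{itemize}
\item $r\le N-3$;
\item $r=N-2$, and $c_p=1$ whenever $-d$ is a square in $\Q_p$;
\item $r=N-1$, and $c_p=1$ for all $p$;
\item $r=N$, $d$ is a square, and $c_p=1$ for all $p$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Vectors as in (ii) span an even lattice, so by (F3) we
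may assume that they lie in $L_N$. For $N=10$ they are real roots by (F1). For
$N=11$ none of them is special, because every node has a neighbour, and
Lemma~\ref{real} applies. This proves (i).

Condition (ii) says that $q$ has one negative square and that $V_N\cong q\oplus q'$
with $q'$ positive definite. All Hasse invariants of $V_N$ equal 1. By the
Hasse-Minkowski theorem, $q'$ must be a form of dimension $N-r$ with determinant
$d$ and Hasse invariants $c_p$, and any such form will do. The $c_p$ obey the
product formula. The remaining conditions for $q'$ to exist are those in (iii)
\cite[Ch.~IV, Props.~6 and 7]{Serre}.
\end{proof}

We next determine how large $n$ can be. The \emph{rook graph} and the
\emph{Shrikhande graph} are the Cayley graphs of $\Z_4^2$ with generators
$\{(a,0),(0,a):a\neq0\}$ and $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$, respectively. They
are the only strongly regular graphs with parameters $(16,6,2,2)$ \cite{Shr}, that
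is, the only 6-valent graphs with spectrum $6^1,2^6,(-2)^9$.

\begin{thm}\label{B}
The maximal rank of a 2-spherical reflection subgroup of $W(E_{10})$ is 16. The
Coxeter graphs attaining it are the rook graph and the Shrikhande graph. The
maximal rank for $W(E_{11})$ is 18.
\end{thm}

\begin{proof}
The Cartan matrix $C$ of such a subgroup has at most $N-1$ positive eigenvalues, so
$K=2C+J$ has at most $N$. The entries of $K$ are 5 on the diagonal and $\pm1$
elsewhere. Summing over its positive eigenvalues $\mu$ gives
\begin{equation}\label{bound}
(5n)^2\le\Big(\sum\mu\Big)^2\le N\sum\mu^2\le Nn(n+24),
\qquad\text{so}\qquad n\le\frac{24N}{25-N}.
\end{equation}
Thus $n\le16$ for $N=10$ and $n\le18$ for $N=11$.

If $N=10$ and $n=16$, equality holds throughout, and $K$ has spectrum
$8^{10},0^6$. The all-ones vector lies in the image of $K$, since otherwise $K-J$
would have ten positive eigenvalues. It is therefore an eigenvector, and $C$ has
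spectrum $(-4)^1,0^6,4^9$. So $G$ is one of the two graphs named.

For either graph the characters of $\Z_4^2$ diagonalize $C$. A real character has
squared Euclidean length 16. The real and imaginary parts of a non-real character
are orthogonal integer vectors of squared length 8. Hence $q$ is the sum of
$\la-64\ra$ and of copies of $\la64\ra$ and $\la32,32\ra\cong\la1,1\ra$. This gives
$q\cong V_{10}$, and both graphs embed by Theorem~\ref{A}.

Finally, let $\be_x$, $x\in\Z_4^2$, be the sixteen roots of either graph. The
character $\chi(a,b)=(-1)^{a+b}$ has $C$-eigenvalue 4. In
$V_{11}=V_{10}\oplus\Q\ep$ put
\[
\gamma_\pm=\tfrac18\sum_x\big(1\pm\chi(x)\big)\be_x+\ep .
\]
Then $(\gamma_\pm|\be_x)=\frac12(-1\pm\chi(x))\in\{0,-1\}$. It follows that
$\gamma_\pm^2=0+2$ and $(\gamma_+|\gamma_-)=-2+2=0$. We obtain a connected graph
with 18 nodes, which embeds in $E_{11}$ by Theorem~\ref{A}.
\end{proof}

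\section{The Weyl Vector of a Graph with Constant Incidence Index}

Let $G$ embed in $E_N$, and suppose either that $N=10$ and $\I=3$, or that $N=n=11$
and $\I=4$. The sum of the roots in any component of $G$ is timelike. Timelike
vectors are never orthogonal, so $G$ is connected. Define
\begin{equation}
\rho=\frac1{\I-2}\sum_i\be_i,\qquad\text{so that}\qquad
(\rho|\be_i)=-1,\qquad \rho^2=-\frac n{\I-2}.
\end{equation}
We shall compare $\rho$ with the level vector $\Lambda=\frac3{N-9}(1,\dots,1)$. It
satisfies $(\Lambda|\alpha)=-\ell(\alpha)$ and $\Lambda^2=-N/(N-9)$, so it has the
same norm as $\rho$ when $n=N$.

\begin{lem}\label{dual}
The vectors $\be_i\in L_N$ with Gram matrix $C$ can be chosen so that
$\rho\in L_N^*$.
\end{lem}

\begin{proof}
Only $N=11$ needs an argument. The vectors $v=2\rho$ and $2\Lambda$ both have norm
$-22$, so $v^\perp\cong\Lambda^\perp=A_{10}\otimes\Q$ by Witt's theorem. As
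$\det A_{10}$ is odd, (F3) shows that every maximal even $\Z_2$-lattice in
$v^\perp\otimes\Q_2$ is unimodular. Choose one, $M$, that contains the vectors
$\be_i-v/11\in L_{11}\otimes\Z_2$. Let $L'$ be the lattice that equals
$\Z_2v\oplus M$ at the prime 2 and agrees with $L_{11}$ at all odd primes. It is
even of determinant $-2$, hence isometric to $L_{11}$. It contains the $\be_i$, and
its dual contains $\rho$.
\end{proof}

We assume this choice from now on. For any timelike $\rho\in L_N^*$ let
\[
\phi(\rho)=\min\{-(\rho|f):\ f\in L_N,\ f^2=0,\ (\rho|f)<0\},
\]
and call a null vector \emph{minimal} if it attains this positive integer. The
graph bounds $\phi$ from below, and the lattice bounds it from above.

\begin{lem}\label{lower}
Every minimal $f$ has $(f|\be_i)\le0$ for all $i$. Moreover $\phi\ge n/4$ if
$\I=3$, and $\phi\ge2$ if $\I=4$.
\end{lem}

\begin{proof}
If $(f|\be_i)>0$, reflecting $f$ in $\be_i$ lowers $-(\rho|f)$ by $(f|\be_i)$,
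which is impossible. So the number $t$ of roots not orthogonal to $f$ is at most
$(\I-2)\phi$. The other $n-t$ roots lie in the positive semidefinite space
$f^\perp$. Their sum has non-negative norm, so they span at most $n-t$ edges. Hence
$\I n/2-\I t\le n-t$. This gives $t\ge n/4$ for $\I=3$, and $t\ge4$ for $\I=4$,
$n=11$.
\end{proof}

\begin{lem}\label{orbits}
\begin{enumerate}
\item[(a)] Every timelike $\rho\in L_{10}$ has $\phi^2\le-\rho^2$. The vectors with
$\phi=3$ and norm $-10$ form one orbit under $O(L_{10})$, and so do those with
$\phi=3$ and norm $-12$.
\item[(b)] Let $\rho\in L_{11}^*$ have norm $-11/2$. Then $\phi\le3$, and the
vectors with $\phi=3$ form one orbit under $O(L_{11})$. If $\phi=2$, there is a
splitting $L_{11}=U\oplus E_8\oplus\Z\ep$ in which
\begin{equation}\label{three}
\rho=f_1+f_2+f_3+\tfrac12\ep .
\end{equation}
Here the $f_i\in U\oplus E_8$ are minimal null vectors with $(f_i|f_j)=-1$ for
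$i\ne j$, and their orthogonal complement in $U\oplus E_8$ is $E_7$.
\end{enumerate}
\end{lem}

\begin{proof}
A minimal $f$ is primitive. Norms in $L_{11}^*\setminus L_{11}$ are not integers,
so $(f|L_N)=\Z$ for both values of $N$. Choose a null $f'\in L_N$ with $(f|f')=-1$.
By (F4) the orthogonal complement of $f,f'$ is $E_8$ or $E_8\oplus\Z\ep$. Write
\begin{equation}\label{decomp}
\rho=af+\phi f'+x+\tfrac12y\ep,\qquad -\rho^2=2a\phi-x^2-\tfrac12y^2,
\end{equation}
where $x\in E_8$, the integer $y$ is odd in case (b), and $y=0$ in case (a). Since
$a=-(\rho|f')>0$, we have $a\ge\phi$.

Replacing $f'$ by $f'+k+\frac12k^2f$, with $k$ in the complement, shifts
$x+\frac12y\ep$ by $-\phi k$. We may therefore take $x$ shortest in its class
modulo $\phi E_8$ and, after a change of sign of $\ep$, take $0\le y\le\phi$. Then
$x^2\le\phi^2$ by (F4). So $-\rho^2\ge\phi^2$ in case (a), and $11/2\ge\phi^2/2$ in
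case (b).

Let $\phi=3$, so that $a\ge3$ and $x^2\le8$. For $\rho^2=-10,-12,-11/2$, equation
\eqref{decomp} has the unique solutions
\[
(a,x^2,y)=(3,8,0),\qquad(3,6,0),\qquad(3,8,3),
\]
respectively. The vector $x$ is primitive, because twice a root is congruent to
minus that root modulo $3E_8$. By (F4) there is a single orbit in each case.

For $\phi=2$ in case (b) the only solution is $(a,x^2,y)=(2,2,1)$. Take $f_1=f$,
$f_2=f'$ and $f_3=f+f'+x$.
\end{proof}

\begin{lem}\label{config}
If $n=N$ and $\phi(\rho)=3$, then $G$ is the line-incidence graph of a
configuration $(N_3,N_3)$. Conversely, every such graph embeds in $E_N$.
\end{lem}

\begin{proof}
A null vector $f$ of level $\ell>0$ has $\ell^2=\sum f_i^2\ge\sum f_i=3\ell$. Thus
$\phi(\Lambda)\ge3$, and by Lemma~\ref{orbits} we may assume that $\rho=\Lambda$.
Each $\be_i$ then has level 1 and norm 2. Its coordinates have sum 3 and sum of
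squares 3, so it is the characteristic vector of a triple. Two triples $S,T$ have
scalar product $|S\cap T|-1$. They therefore share at most one point, and they are
adjacent in $G$ exactly when they are disjoint. Finally
$\sum\be_i=(\I-2)\Lambda=(3,\dots,3)$, so each point lies on three triples.

The converse is the construction of \cite{HLPS1,HLPS2}: the triples are images of
the simple root $e_1+e_2+e_3$ under permutations.
\end{proof}

\section{Classification of Coxeter Subgroups of $W(E_{10})$ with $\I=3$}

We first show that nothing is gained by allowing generators that are not
reflections. This requires a fact about graphs.

\begin{lem}\label{tree}
A connected graph with $\I=3$ and $n\ge10$ contains $A_6$, $D_6$, $E_6$ or
$\widetilde D_5$.
\end{lem}

\begin{proof}
These are the trees on six nodes with valencies at most 3. Suppose that a largest
induced tree $T$ has $t\le5$ nodes. Let $B$ be the set of other nodes adjacent to
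$T$, and let $P$ be the set of remaining nodes. Each node of $B$ has at least two
neighbours in $T$, and $t+2$ edges leave $T$. So $|B|\le3$, $|P|\ge2$, and at most
three edges join $B$ to $P$.

By connectedness there is an edge $bp$ with $b\in B$ and $p\in P$, and $p$ has a
neighbour $p'\in P$. (Otherwise $p$ would use up all three edges and cut off the
rest of $P$.) Let $y,y'$ be the neighbours of $b$ in $T$. The component of $y$ in
$T-y'$ and the component of $y'$ in $T-y$ cover $T$, so one of them has at least
$\lceil t/2\rceil$ nodes. Adding $b,p,p'$ to it gives an induced tree with at least
$\lceil t/2\rceil+3>t$ nodes, a contradiction.
\end{proof}

\begin{lem}\label{rigid}
Let $G$ have $\I=3$ and $n\ge10$. If $W(G)$ is isomorphic to a subgroup of
$W(E_{10})$, then $G$ embeds in $E_{10}$.
\end{lem}

\begin{proof}
Let $s_i\in W(E_{10})$ be the images of the generators. For an edge $ij$, let
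$M_{ij}$ be the image of $s_is_j-1$ in $V_{10}\otimes\R$. The standard facts on
discrete groups used below can be found in \cite[Ch.~5 and 7]{Rat}.

\emph{Step 1: $G$ is connected, and no two triangles share an edge.}
In a discrete group of hyperbolic isometries, the centralizer of an element of
infinite order is virtually abelian. An indefinite Coxeter group is not virtually
abelian \cite{MV}. So $G$ cannot contain an indefinite subgraph and a cycle that
are disjoint and not joined by an edge. In particular $G$ is connected. Two
triangles with a common edge form an indefinite subgraph with at most two
neighbours. Deleting it and its neighbours would leave $m\ge4$ nodes and at least
$(3m-4)/2\ge m$ edges, hence a cycle.

\emph{Step 2: affine subgraphs.}
Let $D\subset G$ be affine with $k+1\ge3$ nodes. The discrete group $W(D)$ is
virtually $\Z^k$, so it preserves a horosphere $\R^8$ and acts cocompactly on an
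affine subspace $\R^k$ of it. This action is faithful, as $W(D)$ has no nontrivial
finite normal subgroup. By Bieberbach's theorem it is the standard action, up to
scale. The subspace $\R^k$ spans an invariant Lorentzian space of dimension $k+2$.
On that space the $s_i$, $i\in D$, act as reflections in linearly independent
vectors whose Gram matrix is the Cartan matrix of $D$.

\emph{Step 3: every $M_{ij}$ is a plane.}
Consider first the tree of Lemma~\ref{tree}. If it is $A_6$, $D_6$ or $E_6$, its
group is finite and acts faithfully on the 9-dimensional complement of a fixed
timelike vector. For these groups, the irreducible representations of dimension at
most 9 are the following \cite{GP}: the linear characters, the reflection
representation and its twist by the sign, and, for $D_6$, further representations
of dimension 5 or 9 that factor through $S_6$. A faithful representation of
dimension 9 thus consists of a possibly twisted reflection representation and three
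linear characters.

If the tree is $\widetilde D_5$, the space of Step 2 has a 3-dimensional
complement. On it the subgroup $W(A_4)=S_5$ acts by linear characters. In every
case $\dim M_{ij}=2$ for some edge.

If $i,j,k$ is an induced path, then $s_is_j$ and $s_js_k$ are conjugate. By Step 1,
one of the three edges at each node forms induced paths with the other two. Hence
$\dim M_{ij}=2$ for all edges.

\emph{Step 4: each node determines a line.}
The group $\la s_i,s_j\ra\cong S_3$ acts irreducibly on $M_{ij}$. Let $l^-_j(ij)$
and $l^+_j(ij)$ be the eigenlines of $s_j$ in this plane, with eigenvalues $-1$ and
$+1$. For two edges $ij$ and $jk$, exactly one of the equalities
\begin{equation}\label{alt}
l^-_j(ij)=l^-_j(jk),\qquad l^+_j(ij)=l^+_j(jk)
\end{equation}
holds. Indeed, if the edges are consecutive on an induced cycle, Step 2 gives the
first equality only. If they form an induced path, Step 3 shows that
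$\la s_i,s_j,s_k\ra\cong S_4$ has just one nonlinear constituent. By faithfulness
it is the reflection representation, which gives the first equality only, or its
twist, which gives the second only.

Two of the three pairs of edges at $j$ satisfy the same equality in \eqref{alt},
and then so does the third pair. Call $j$ \emph{good} if this is the first
equality. Nodes on induced cycles are good, so good nodes exist.

Let $j$ be good and let $k$ be a neighbour. If the edge $jk$ lies on a triangle or
a square, then $k$ lies on an induced cycle and is good. Otherwise there is an
induced path $i,j,k,l$. Then $s_i$ commutes with $s_k$ and $s_l$, so it acts on
$M_{kl}$ as a scalar. Let $a_i,a_j,a_k$ be simple roots for the reflection
representation of $\la s_i,s_j,s_k\ra$. The line $l^+_k(jk)$ is spanned by
$a_k+2a_j$, which $s_i$ maps to $a_k+2a_j+2a_i$. This line therefore does not lie
in $M_{kl}$, and $k$ is good. So all nodes are good, and each node $j$ has a well
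defined rational line $l^-_j$.

\emph{Step 5: the Gram matrix.}
For an edge $ij$, the element $s_is_j$ maps $l_i^-$ to $l_j^-$. We can therefore
choose rational vectors $a_j\in l^-_j$ with a common norm $2\lambda>0$, and then
$(a_i|a_j)=\pm\lambda$ on edges.

We claim that $s_ia_k=a_k$ if $i$ and $k$ are at distance at least 2. At distance 2
this holds in the reflection representation of $S_4$. At larger distance, let $j$
be a neighbour of $k$ closer to $i$. Then $s_i$ is a scalar on $M_{jk}$ and fixes
$a_j$ by induction, which proves the claim. Since $s_ia_i=-a_i$, we get
$(a_i|a_k)=0$.

By Step 2, the product of the signs $-(a_i|a_j)/\lambda$ around any induced cycle
is $+1$. Induced cycles generate the cycle space of $G$. After changing the signs
of some $a_i$, the Gram matrix is thus $\lambda C$.

Finally, $V_{10}$ is isometric to its rescaling by any positive rational $\mu$,
because $\la\mu,\mu,\mu,\mu\ra\cong\la1,1,1,1\ra$ and
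$\la\mu,-\mu\ra\cong\la1,-1\ra$. So $C$ itself is a Gram matrix in $V_{10}$, and
Theorem~\ref{A} applies.
\end{proof}

To state the classification, take four tritangent planes of a smooth cubic surface,
no two of which share one of the 27 lines. (In Schl\"afli's notation, an example is
$a_1b_2c_{12}$, $a_2b_3c_{23}$, $a_3b_1c_{13}$, $a_4b_5c_{45}$.) Their
\emph{tritangent graph} has the twelve lines as nodes. Two lines are joined if they
meet and belong to different planes. A line outside a tritangent plane meets
exactly one of its three lines, so this graph has $\I=3$.

\begin{thm}\label{C}
Let $G$ have $\I=3$ and $n\ge10$. Then $W(G)$ is isomorphic to a subgroup of
$W(E_{10})$ if and only if $G$ is the line-incidence graph of a configuration
$(10_3,10_3)$ or a tritangent graph. In particular, exactly 7 of the 21 rank 10
groups of \cite{HLPS2} are isomorphic to subgroups of $W(E_{10})$.
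\end{thm}

\begin{proof}
By Lemma~\ref{rigid} it suffices to find the graphs that embed. For these,
Lemmas~\ref{lower} and~\ref{orbits} give $n/4\le\phi\le\sqrt n$. This excludes
$n=14$ and $n>16$, and Theorem~\ref{B} excludes $n=16$. As $n$ is even, we are left
with $n=10$ or $12$, and $\phi=3$. Lemma~\ref{config} settles $n=10$.

Let $n=12$. The null vectors $f_i=(1,\dots,1)-e_i$, $1\le i\le4$, have Gram matrix
$I-J$, with determinant $-3$ and inverse $I-J/3$. Their orthogonal complement is
$E_6$ by (F4). Their sum has norm $-12$. It has $\phi=3$, since any null vector is
orthogonal to at most one $f_i$. By Lemma~\ref{orbits} we may assume that
$\rho=f_1+f_2+f_3+f_4$, and each $f_i$ is then minimal.

By Lemma~\ref{lower} and $(\rho|\be)=-1$, each root $\be$ of $G$ has scalar product
$-1$ with one $f_i$ and $0$ with the others. Since $(\rho|f_i)=-3$, this sorts the
roots into four classes of three. Let $\bar\be$ be the projection of $\be$ to
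$E_6^*$. Then
\begin{equation}\label{E6}
(\be|\be')=(\bar\be|\bar\be')+\tfrac23\ \ \text{within a class},\qquad
(\be|\be')=(\bar\be|\bar\be')-\tfrac13\ \ \text{between classes}.
\end{equation}
The $\bar\be$ have norm $4/3$. They are congruent modulo $E_6$, because the other
components of the roots differ by vectors $f_i-f_j$. So they are among the 27
minimal vectors of one coset. These correspond to the 27 lines, with scalar product
$-2/3$ for lines that meet and $1/3$ for skew lines.

By \eqref{E6}, the three lines of a class meet pairwise and so form a tritangent
plane. No line occurs twice, and $G$ is the tritangent graph. Conversely,
\eqref{E6} realizes any tritangent graph by vectors of $V_{10}$, so it embeds by
Theorem~\ref{A}.
\end{proof}

This agrees with the tables of \cite{HLPS2}. The six Lorentzian graphs given by
configurations have $-\det C=121,256,25,16,64,49$. The other three have
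$-\det C=165,125,192$, which are not squares.

\section{Classification of Rank 11 Regular Embeddings in $E_{11}$ with $\I=4$}

In rank 11 the configurations do not account for everything. For $b=1,2,3$ we
define a graph $G_b$ as follows. Take a hexagon with nodes $h_t$, $t\in\Z_6$, four
nodes $z_1,\dots,z_4$, and a node $o$ joined to these four. Join each $z_i$ to the
$h_t$ listed here:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$z_1$&$z_2$&$z_3$&$z_4$\\ \hline
$\{0,1,3\}$&$\{2,4,5\}$&$b+\{0,1,3\}$&$b+\{2,4,5\}$\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{D}
A graph with $n=11$ and $\I=4$ embeds in $E_{11}$ if and only if it is the
line-incidence graph of a configuration $(11_3,11_3)$ or one of $G_1,G_2,G_3$.
These three graphs are pairwise non-isomorphic, and none of them comes from a
configuration.
\end{thm}

\begin{proof}
Let $G$ embed. By Lemmas~\ref{lower}--\ref{config} we may assume that $\phi=2$ and
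that $\rho$ has the form \eqref{three}.

\emph{Step 1: the possible roots.}
For a root $\be$ of $G$ put $d_i=-(\be|f_i)\ge0$ and $D=d_1+d_2+d_3$. Let
$\bar\be\in E_7^*$ be its projection. The condition $(\rho|\be)=-1$ shows that its
$\ep$-component is $(D-1)\ep$. The Gram matrix of the $f_i$ has inverse $I-J/2$, so
\begin{equation}\label{E7}
(\be|\be')=\sum_id_id'_i-\tfrac12DD'+2(D-1)(D'-1)+(\bar\be|\bar\be').
\end{equation}
We impose $\be^2=2$ and use $\sum d_i^2\ge D$. This rules out $D\ge3$. If $D=0$,
then $\be=-\ep$, which is special and cannot have a neighbour. If $D=2$, then
$\be=f_i+\ep$ for some $i$. If $D=1$, then $\bar\be^2=3/2$. Two vectors of norm
$3/2$ in $E_7^*$ have scalar product $\pm1/2$ or $\pm3/2$.

Now use $\sum\be=2\rho$. The $\ep$-component shows that exactly one root has $D=2$,
say $o=f_3+\ep$. Each $d_i$ sums to 4 over $G$. The other ten roots thus fall into
classes $X,Y,Z$ of sizes $3,3,4$, according to whether $d_1$, $d_2$ or $d_3$ equals
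1. The neighbours of $o$ are the roots in $Z$. For the ten roots, \eqref{E7}
becomes
\begin{equation}\label{E7b}
(\be|\be')=(\bar\be|\bar\be')+\tfrac12\ \ \text{within a class},\qquad
(\be|\be')=(\bar\be|\bar\be')-\tfrac12\ \ \text{between classes}.
\end{equation}

\emph{Step 2: the hexagon.}
Within a class, $(\bar\be|\bar\be')$ is $-1/2$ or $-3/2$. The sum of the $\bar\be$
in a class has non-negative norm. This forces all these products to be $-1/2$, so
no class contains an edge, and it gives $\sum_Z\bar\be=0$.

Between classes, $(\bar\be|\bar\be')$ is $-1/2$ for adjacent nodes and $+1/2$
otherwise. Each node of $X\cup Y$ therefore has exactly two neighbours in $Z$, and
its other two neighbours lie in $X\cup Y$. So $X\cup Y$ is a hexagon
$h_0,\dots,h_5$, and each node of $Z=\{z_1,\dots,z_4\}$ has three neighbours on it.

Let $m_{ij}$ be the number of nodes of the hexagon adjacent to both $z_i$ and
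$z_j$. The four equations $\sum_{j\ne i}m_{ij}=3$ give $m_{12}=m_{34}$,
$m_{13}=m_{24}$ and $m_{14}=m_{23}$. Either all $m_{ij}$ equal 1, or we may assume
that $m_{12}=m_{34}=0$.

\emph{Step 3: all $m_{ij}=1$.}
Consider the following eleven triples of nodes:
\begin{itemize}
\item the three triples $\{o,h_t,h_{t+3}\}$;
\item the two triples $X$ and $Y$;
\item for each $t$, the node $h_t$ with the two nodes of $Z$ not adjacent to it.
\end{itemize}
Every node lies in three triples. Every non-adjacent pair lies in exactly one, and
no adjacent pair lies in any. Taking the triples as points and the nodes as lines
gives a configuration $(11_3,11_3)$ with line-incidence graph $G$.

\emph{Step 4: $m_{12}=m_{34}=0$.}
Now $z_1$ and $z_2$ have complementary sets of neighbours on the hexagon, and so do
$z_3$ and $z_4$. For $s\ne t$, the product $(\bar h_s|\bar h_t)$ is $+1/2$ if
$s=t+3$ and $-1/2$ otherwise. Hence the three vectors $u_t=\bar h_t-\bar h_{t+3}$,
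$t=0,1,2$, have norm 2, are mutually orthogonal, and are orthogonal to every
$\bar h_s+\bar h_{s+3}$.

Suppose that $z_1$ is adjacent to exactly one node of each opposite pair. Then
$(\bar z_1|u_t)=\pm1$ for each $t$, and $\bar z_1^2=3/2$ forces
$\bar z_1=\frac12\sum\pm u_t$. In the same way $\bar z_2=-\bar z_1$, which
contradicts $(\bar z_1|\bar z_2)=-1/2$.

So each $z_i$ is adjacent to an opposite pair and one further node. There are
twelve such triples, namely the parts of the six partitions
\[
P_s=\big(s+\{0,1,3\}\ \big|\ s+\{2,4,5\}\big),\qquad s\in\Z_6 .
\]
The pairs $z_1,z_2$ and $z_3,z_4$ give different partitions. If not, we may assume
that $z_1$ and $z_3$ have the same neighbours. Then $\bar z_1-\bar z_3$ has norm 4
and is orthogonal to all $\bar h_t$. The vector $\bar z_1$ has a component of norm
1 along $\bar z_1-\bar z_3$, a component of norm $1/2$ along one $u_t$, and a
nonzero component along one $\bar h_s+\bar h_{s+3}$. These directions are
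orthogonal, so $\bar z_1^2>3/2$, a contradiction.

After a rotation the two partitions are $P_0$ and $P_b$ with $b\in\{1,2,3\}$. Thus
$G\cong G_b$.

\emph{Step 5: the graphs $G_b$ embed.}
Label the coordinates of $\Q^8$ by $\Z_6\cup\{\infty,\infty'\}$, and identify
$E_7\otimes\Q$ with the hyperplane of coordinate sum zero. The vectors
$v_{ij}=e_i+e_j-\frac14(1,\dots,1)$ satisfy
$(v_{ij}|v_{kl})=|\{i,j\}\cap\{k,l\}|-\frac12$. Put
\[
\bar h_t=(-1)^tv_{t,t+1},\qquad
\{\bar z_1,\bar z_2\}=\{-v_{0\infty'},\,v_{0\infty}\},\qquad
\{\bar z_3,\bar z_4\}=\{v_{b\infty'},\,-v_{b\infty}\}.
\]
Let $X$ and $Y$ consist of the $h_t$ with $t$ even and odd, respectively, and let
$o=f_3+\ep$. All products of distinct $\bar z_i$ equal $-1/2$, and the products of
the $\bar h_t$ are as in Step 4. A vector $v_{i\infty}$ or $v_{i\infty'}$ has
product $-1/2$ with $\bar h_t$ exactly for $t\in i+\{2,4,5\}$ if $i$ is even, and
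for $t\in i+\{0,1,3\}$ if $i$ is odd. By \eqref{E7b} we obtain vectors of $V_{11}$
whose Gram matrix is the Cartan matrix of $G_b$. Theorem~\ref{A} gives the
embedding.

\emph{Step 6: the graphs $G_b$ are new.}
Suppose that $G_b$ came from a configuration. The lines $z_1$ and $z_2$ would meet
in a point, and the third line through that point would be adjacent to neither. It
could only be $z_3$ or $z_4$. Likewise $z_3$ and $z_4$ would be concurrent with
$z_1$ or $z_2$. These two triples of concurrent lines have two lines in common,
which would then meet twice.

Finally, $G_b$ has exactly four triangles. They stand on the hexagon edges
$\{0,1\}$, $\{4,5\}$, $b+\{0,1\}$ and $b+\{4,5\}$. For $b=2$, two of them share an
edge. For $b=1$ they are edge-disjoint and their union is connected. For $b=3$ they
are edge-disjoint and their union has two components.
\end{proof}

With the count of 28 line-incidence graphs reported in \cite{HLPS2}, exactly 31 of
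the 266 graphs embed in $E_{11}$. We have not recomputed that count, and
Theorem~\ref{D} does not depend on it.

\section{Conclusions}

We have determined which of the Coxeter groups of \cite{HLPS2} occur in the Weyl
groups of $E_{10}$ and $E_{11}$, in the first case as arbitrary subgroups and in
the second as reflection subgroups. For $E_{10}$ the geometric configurations give
the whole rank 10 answer. The Weyl vector of the graph is forced to be the level
vector, so every embedding is conjugate to an electric one. In particular, magnetic
roots cannot produce the missing graphs, a possibility raised in \cite{HLPS2}. For
$E_{11}$ a second orbit of Weyl vectors is available, and it contributes exactly
three further graphs.

Theorems~\ref{A} and~\ref{B} describe the Coxeter graphs of all irreducible
indefinite 2-spherical reflection subgroups of the two Weyl groups. They are the
connected indefinite graphs that pass the test of Theorem~\ref{A}, and they have at
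most 16 or 18 nodes. The bound \eqref{bound} holds for every $N<25$. It is attained
again for $E_{13}$, by the 26 blocks of a Steiner triple system on 13 points.

We have not counted conjugacy classes. Apart from Theorem~\ref{C}, we have also not
treated subgroups that are not generated by reflections, where exponents other than
2 and 3 can appear. It would be interesting to know whether such a subgroup of
$W(E_{10})$ can be a 2-spherical Coxeter group of rank greater than 16.

\end{document}
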